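# On the Components of Associated Varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa and Moreau conjectured that the associated variety $X_V$ of a simple, finitely strongly generated vertex operator algebra $V$ of CFT type is equidimensional. We prove a quantitative part of this conjecture for every self-contragredient $V$. If an irreducible component $Y$ of $X_V$ has a volume form of conformal weight $\alpha$, then $\dim Y\le 2\alpha$, and all other components have dimension less than $2\alpha$. In particular, if $V$ is strongly generated in weights at most $d$, then every component has dimension at least $\dim X_V/2d$. Equidimensionality follows when each component $Y$ has a volume form with $2\alpha\le\dim Y+1$. The conjecture in general is not settled here.

## 1 Introduction

A vertex operator algebra $V$ over $\mathbb C$ is of *CFT type* if $V=\bigoplus_{n\ge0}V_n$ and $V_0=\mathbb C\mathbf 1$. Let $C_2(V)$ be the span of the vectors $a_{(-2)}b$ for $a,b\in V$. The quotient $R=V/C_2(V)$ is a graded commutative algebra with the product induced by $a_{(-1)}b$, and it has a Poisson bracket induced by $a_{(0)}b$ [14]. The algebra $R$ is finitely generated exactly when $V$ is finitely strongly generated. In that case $X=X_V=\operatorname{Specm}R$ is an affine variety, called the *associated variety* of $V$ [1]. The grading gives an action of $\mathbb C^\times$ on $X$. By a *cone* in $X$ we mean a non-empty closed $\mathbb C^\times$-stable subset. The irreducible components of $X$ are cones.

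### 1.1 Formulation of the results

The problem considered here is the first part of [3, Conjecture 1].

**Conjecture 1.1** (Arakawa–Moreau). *If $V$ is a simple, finitely strongly generated vertex operator algebra of CFT type, then all irreducible components of $X_V$ have the same dimension.*

Let $Y$ be an irreducible cone of dimension $r$. A *volume form* on $Y$ is a non-zero rational $r$-form $\Omega$ whose pullback to a resolution of singularities of $Y$ is regular. It is allowed to have zeros. It has *weight* $\alpha$ if $\lambda^*\Omega=\lambda^\alpha\Omega$ for all $\lambda\in\mathbb C^\times$.

Such forms always exist. If $z_1,\dots,z_r$ are algebraically independent homogeneous regular functions on $Y$, then $dz_1\wedge\dots\wedge dz_r$ is a volume form of weight $\sum_i\operatorname{wt}z_i$.

**Theorem 1.2.** *Let $V$ be a simple, self-contragredient, finitely strongly generated vertex operator algebra of CFT type. Let $Y$ be an irreducible component of $X_V$ that has a volume form of weight $\alpha$. Then*

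*(a) $\dim Y\le 2\alpha$;*

*(b) $\dim Y'\le 2\alpha-1$ for every irreducible component $Y'\ne Y$ of $X_V$.*

Define the *defect* $w(Y)$ to be the least value of $2\alpha-\dim Y$ over all homogeneous volume forms on $Y$. It depends only on $Y$ with its $\mathbb C^\times$-action. By (a), it is a non-negative integer.

**Corollary 1.3.** *Let $V$ be as in Theorem 1.2, and let $Y$ be an irreducible component of $X_V$.*

*(a) If $V$ is strongly generated by vectors of weight at most $d$, then $\dim X_V\le 2d\dim Y$.*

*(b) We have $\dim X_V-\dim Y\le\max\{0,\,w(Y)-1\}$. If $w(Y)=0$, then $Y$ is the only component of maximal dimension.*

*(c) If all components of $X_V$ have defect at most $1$, then Conjecture 1.1 holds for $V$.*

These statements fall short of Conjecture 1.1 in two ways. We assume that $V$ is self-contragredient, and for components of defect at least $2$ we only bound the difference of dimensions. On the other hand, nothing is assumed about the Poisson structure of $X_V$, the nilradical of $R$, or the representations of $V$.

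The vertex algebra enters the proof through a lower bound on the number of rational curves in $X_V$. A *conic* in $X_V$ is a polynomial map $\gamma:\mathbb C\to X_V$ such that $\deg a(\gamma(t))\le2\operatorname{wt}a$ for every homogeneous $a\in R$. Its *end* is the point $\gamma(\infty)=\lim_{t\to\infty}t^{-2}\cdot\gamma(t)$. Let $\mathcal C(p,Z)$ be the variety of conics with $\gamma(0)=p$ and $\gamma(\infty)\in Z$.

**Theorem 1.4.** *Let $V$ be as in Theorem 1.2. For every point $p\in X_V$ and every cone $Z\subset X_V$,*
$$\dim\mathcal C(p,Z)\ge\dim Z.$$

Here $p$ and $Z$ need not lie on a common component, and this is what lets us compare two components. The same argument applies without finite strong generation, and shows that one point of $\operatorname{Spec}R$ controls the growth of all of $R$.

**Theorem 1.5.** *Let $V$ be a simple self-contragredient vertex operator algebra of CFT type. Let $p:R\to\mathbb C$ be a homomorphism of unital algebras with kernel $\mathfrak m$. Suppose that $\mathfrak m/\mathfrak m^2$ is spanned by the classes of $x_i-p(x_i)$, where $x_1,\dots,x_n\in R$ are homogeneous of positive weights $d_1,\dots,d_n$. Then there is a constant $C$ such that for all $k\ge1$,*
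$$\dim R_{\le k}\le C\,k^{2(d_1+\dots+d_n)},\qquad \dim V_{\le k}\le e^{C\sqrt k}.$$

The proof runs as follows. A point $p$ is a linear functional on $V$. The coefficients at infinity of its correlation functions span a filtered space $M\subset V^*$, and $\operatorname{gr}M$ is a quotient of the ring of functions on arcs of $\operatorname{Spec}R$ that start at $p$. The invariant bilinear form shows that the part of $M$ of degree at most $2k$ separates the vectors of weight at most $k$. It also identifies the graded dual of $\mathbb C[Z]$ with a subspace of $V$ on which all fields have poles of bounded order. Restricting $M$ to that subspace replaces arcs by conics, which gives Theorem 1.4. Finally, a volume form bounds the number of conics through a general point of $Y$ from above.

### 1.2 Previously known results

Conjecture 1.1 is an analogue of the theorem of Gabber and Kashiwara that the characteristic variety of a simple module over an enveloping algebra is equidimensional. The second part of [3, Conjecture 1] says that $X_V$ is irreducible if it has finitely many symplectic leaves. Arakawa and Moreau checked this in [4] for the examples known at that time.

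The evidence for Conjecture 1.1 comes from computations of $X_V$ in particular families. For admissible affine vertex algebras it is the closure of a nilpotent orbit [2]. Closures of sheets occur at certain non-admissible levels [3]. Shan, Yan and Zhao [13] proposed a description for simple affine vertex algebras at rational levels, and type $A$ is treated in [15]. We know of no published inequality between the dimensions of two components that holds for a general simple self-contragredient $V$.

The closest work in method is that of Dong, Gao, Ren and Zhu [6]. They study the pairings $p(a_{(n)}b)$ at a point $p\in X_V$, and compare their ranks with the ranks at the origin. With these they prove that a simple, finitely strongly generated $V$ of CFT type with finite-dimensional Zhu algebra is $C_2$-cofinite. Our Lemma 3.2 is an elementary comparison of the same kind.

Lemma 3.1 is a counterpart at infinity of Li's description of $\operatorname{gr}V$ as a differential algebra generated by $R$ [12], see also [1]. The study of quotients like $V/C_2(V)$ through correlation functions with bounded poles goes back to Zhu [14] and to Gaberdiel and Neitzke [8]. Section 5 adapts the standard estimate for families of free rational curves [10, Chapter II].

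### 1.3 Organization of the manuscript

Section 2 collects the facts about vertex operator algebras that we use. In Section 3 we attach a graded commutative algebra to a point $p$. In Section 4 we restrict it to vectors with bounded poles and prove Theorems 1.4 and 1.5. Section 5 is purely geometric and contains the upper bound for conics. In Section 6 we deduce Theorem 1.2 and Corollary 1.3, and give examples.

### 1.4 Further questions

Theorem 1.4 gives as many conics as one would have if $p$ were joined by a conic to every point of $Z$. It does not say that the ends of these conics fill $Z$. If a general point of one component were always joined to a general point of any other, then $X_V$ would be irreducible, because a conic lies in a single component. It would be interesting to know whether this is so.

It would also be interesting to know whether the hypothesis of Theorem 1.5 forces $R$ to be finitely generated.

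## 2 General facts about vertex operator algebras

We refer to [7, 9] for the definitions. Throughout, $V$ is a vertex operator algebra of CFT type over $\mathbb C$, so that $\dim V_n<\infty$ for all $n$. For a graded space $U$ we write $U_{\le k}=\bigoplus_{j\le k}U_j$.

### 2.1 Identities

Write $Y(a,z)=\sum_n a_{(n)}z^{-n-1}$ and $D=L(-1)$. If $a\in V_d$, then $a_{(n)}V_j\subset V_{j+d-n-1}$. For all $a,b\in V$ and $m,n\in\mathbb Z$ we have

$$[a_{(m)},b_{(n)}]=\sum_{j\ge0}\binom mj\,(a_{(j)}b)_{(m+n-j)},\tag{2.1}$$

$$(a_{(-1)}b)_{(n)}=\sum_{i<0}a_{(i)}b_{(n-1-i)}+\sum_{i\ge0}b_{(n-1-i)}a_{(i)},\tag{2.2}$$

$$(Da)_{(n)}=-n\,a_{(n-1)},\qquad Da=a_{(-2)}\mathbf 1.\tag{2.3}$$

The sums in (2.2) are finite on each vector. By (2.3), $a_{(-2)}b=(Da)_{(-1)}b$, and $a_{(n)}V\subset C_2(V)$ for all $n\le-2$.

By a *point* we mean a homomorphism of unital algebras $p:R\to\mathbb C$, whether or not $R$ is finitely generated. We also regard $p$ as a linear functional on $V$. For a functional $\varphi$ and an operator $u$ on $V$ we abbreviate $\varphi\circ u$ to $\varphi u$. Then
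$$p(\mathbf 1)=1,\qquad p\,a_{(-1)}=p(a)\,p,\qquad p\,a_{(n)}=0\quad\text{for } n\le-2.\tag{2.4}$$

### 2.2 Invariant bilinear forms

From now on $V$ is simple and self-contragredient. By [7, 11], it has a non-degenerate symmetric bilinear form such that $(\mathbf 1,\mathbf 1)=1$, $(V_i,V_j)=0$ for $i\ne j$, and $(a_{(n)}v,w)=(v,a_{(n)}^*w)$. Here, for $a\in V_d$,
$$a_{(n)}^*=(-1)^d\sum_{i=0}^d\frac1{i!}\,\bigl(L(1)^ia\bigr)_{(2d-n-2-i)}.\tag{2.5}$$
For a simple $V$ of CFT type, such a form exists if and only if $L(1)V_1=0$ [11].

### 2.3 Growth of graded algebras

Let $B=\bigoplus_{k\ge0}B_k$ be a finitely generated graded commutative algebra with $B_0=\mathbb C$ and of Krull dimension $s$. By the Hilbert–Serre theorem there are constants $c,C>0$ such that
$$c\,k^s\le\dim B_{\le k}\le C\,k^s\qquad\text{for all }k\ge1.\tag{2.6}$$

## 3 The algebra attached to a point

Fix a point $p$. Finite strong generation is not assumed in this section.

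### 3.1 A filtered space of functionals

For $k\ge0$ let $M_k\subset V^*$ be the span of the functionals
$$p\,a^1_{(n_1)}\cdots a^l_{(n_l)},\qquad l\ge0,\quad a^i\in V,\quad n_i\ge0,\quad \sum_i(n_i+1)\le k.$$
These are coefficients of the correlation functions $p\bigl(Y(a^1,z_1)\cdots Y(a^l,z_l)\,\cdot\,\bigr)$, and $\sum_i(n_i+1)$ is the total degree in the $z_i^{-1}$. Put $M_k=0$ for $k<0$, and set
$$M=\bigcup_kM_k,\qquad A=\bigoplus_{k\ge0}A_k,\qquad A_k=M_k/M_{k-1}.$$
Note that $A_0=\mathbb Cp$.

For $n\ge0$ we have $M_k\,a_{(n)}\subset M_{k+n+1}$, so $a_{(n)}$ induces an operator of degree $n+1$ on $A$. If $m,n\ge0$, then by (2.1) the commutator $[a_{(m)},b_{(n)}]$ is a combination of modes with indices between $0$ and $m+n$. It therefore maps $M_k$ into $M_{k+m+n+1}$, whereas the product of the two induced operators has degree $m+n+2$. Hence the induced operators commute.

These operators generate $A$ from $p$. Thus $A$ is a cyclic module over a commutative algebra, and so it is itself a graded commutative algebra with unit $p$.

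For $a\in V$ and $k\ge1$, let $a[k]\in A_k$ be the class of $p\,a_{(k-1)}$. Multiplication by $a[k]$ is the operator induced by $a_{(k-1)}$, and the elements $a[k]$ generate $A$. Put $a[0]=p(a)$ and
$$a(t)=\sum_{k\ge0}a[k]\,t^k\in A[[t]].$$

### 3.2 Arcs

**Lemma 3.1.** *The map $a\mapsto a(t)$ induces a homomorphism of unital algebras $R\to A[[t]]$.*

*Proof.* We have $\mathbf 1(t)=1$, since $\mathbf 1_{(n)}=0$ for $n\ge0$. Let $n\ge0$. Composing (2.2) with $p$ and using (2.4), we get
$$p\,(a_{(-1)}b)_{(n)}=p(a)\,p\,b_{(n)}+\sum_{i=0}^{n-1}p\,b_{(n-1-i)}a_{(i)}+p(b)\,p\,a_{(n)}.$$
In $A_{n+1}$ this reads
$$(a_{(-1)}b)[n+1]=\sum_{j=0}^{n+1}a[j]\,b[n+1-j].$$
Also $(a_{(-1)}b)[0]=a[0]\,b[0]$. Hence $(a_{(-1)}b)(t)=a(t)\,b(t)$.

By (2.3), $p(Da)=0$ and $p\,(Da)_{(n)}\in M_n$ for $n\ge0$. So $(Da)(t)=0$. It follows that $(a_{(-2)}b)(t)=(Da)(t)\,b(t)=0$, and the map vanishes on $C_2(V)$. ∎

### 3.3 Separation of vectors

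The next lemma holds for every point $p$, with the same bound $2k$.

**Lemma 3.2.** *For every non-zero $v\in V_{\le k}$ there is $\varphi\in M_{2k}$ such that $\varphi(v)\ne0$.*

*Proof.* Let $v_d$ be the non-zero homogeneous component of $v$ of largest weight. If $d=0$, take $\varphi=p$.

Otherwise choose $a\in V_d$ with $(a,v_d)\ne0$, and put $\varphi=p\,a_{(-1)}^*$. By (2.5), the operator $a_{(-1)}^*$ is a combination of modes with indices between $d-1$ and $2d-1$. Hence $\varphi\in M_{2d}\subset M_{2k}$.

This operator lowers the weight by $d$. So it kills the other components of $v$ and sends $v_d$ to a multiple of $\mathbf 1$. On $\mathbb C\mathbf 1$ the functional $p$ agrees with $(\mathbf 1,\cdot)$. Therefore
$$\varphi(v)=(\mathbf 1,a_{(-1)}^*v_d)=(a_{(-1)}\mathbf 1,v_d)=(a,v_d)\ne0.\qquad∎$$

## 4 Conics in the associated variety

### 4.1 Vectors with bounded poles

Let $I\subset R$ be a proper homogeneous ideal, and let $\tilde I\subset V$ be its preimage. Define
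$$P=\{v\in V\mid (v,\tilde I)=0\}.$$
This is a graded subspace of $V$. The form is non-degenerate on each $V_k$, so
$$\dim P_k=\dim(R/I)_k.\tag{4.1}$$

**Lemma 4.1.** *Let $a\in V_d$. Then $a_{(n)}P=0$ for $n\ge2d$. If $a\in\tilde I$, then also $a_{(2d-1)}P=0$.*

*Proof.* For $v\in P$ and $u\in V$ we have $(a_{(n)}v,u)=(v,a_{(n)}^*u)$. So it is enough to show that $a_{(n)}^*V\subset\tilde I$.

If $n\ge2d$, then all modes in (2.5) have index at most $-2$. They map $V$ into $C_2(V)\subset\tilde I$. If $n=2d-1$, then
$$a_{(n)}^*u\equiv(-1)^d\,a_{(-1)}u\pmod{C_2(V)}.$$
The right-hand side lies in $\tilde I$ when $a$ does, because $I$ is an ideal. ∎

Let $J\subset A$ be the ideal generated by the following homogeneous elements:

- $a[k]$, where $a\in V_d$ and $k>2d$;
- $a[2d]$, where $a\in V_d\cap\tilde I$ and $d\ge1$.

Put $B=A/J$. This is a graded commutative algebra with $B_0=\mathbb C$.

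**Proposition 4.2.** *For all $k\ge0$ we have $\dim(R/I)_{\le k}\le\dim B_{\le2k}$.*

*Proof.* Let $\rho:M\to P^*$ be the restriction map. For each $j$ it induces a surjection
$$A_j\longrightarrow\rho(M_j)/\rho(M_{j-1}).$$
The space $J\cap A_j$ is spanned by the classes of the functionals $\varphi\,a_{(n)}$, where $n\ge0$, $\varphi\in M_{j-n-1}$, and $a_{(n)}$ is one of the modes in Lemma 4.1. These functionals vanish on $P$. So the surjection factors through $B_j$. Summing over $j$, we get
$$\dim\rho(M_{2k})\le\dim B_{\le2k}.$$
By Lemma 3.2, $\rho(M_{2k})$ separates the vectors of $P_{\le k}$. Hence $\dim\rho(M_{2k})\ge\dim P_{\le k}$, and it remains to use (4.1). ∎

### 4.2 The variety of conics

In this subsection and the next one, $R$ is finitely generated. Choose homogeneous generators $x_1,\dots,x_n$ of positive weights $d_1,\dots,d_n$. They embed $X$ into $\mathbb C^n$, on which $\lambda\in\mathbb C^\times$ acts by multiplying the $i$-th coordinate by $\lambda^{d_i}$.

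A conic is then a tuple of polynomials $\gamma=(\gamma_1,\dots,\gamma_n)$ with $\deg\gamma_i\le2d_i$ and $\gamma(t)\in X$ for all $t$. The conics form a closed subvariety $\mathcal C$ of the affine space of their coefficients. The $i$-th coordinate of $\gamma(\infty)$ is the coefficient of $t^{2d_i}$ in $\gamma_i$.

The *reverse* of $\gamma$ is the conic
$$\gamma^\vee(s)=s^2\cdot\gamma(1/s),\qquad\text{that is,}\quad\gamma_i^\vee(s)=s^{2d_i}\gamma_i(1/s).\tag{4.2}$$
Reversal is an involution of $\mathcal C$ that exchanges $\gamma(0)$ and $\gamma(\infty)$. If $\gamma$ lies in a cone, then so does $\gamma^\vee$.

### 4.3 Proof of Theorem 1.4

Let $I$ be the ideal of $Z$, and form $B$ as in Section 4.1. By Lemma 3.1, the algebra $A$ is generated by the elements $x_i[k]$. Hence $B$ is generated by the finitely many elements $x_i[k]$ with $1\le k\le2d_i$. They embed $\operatorname{Specm}B$ as a closed subvariety in the space of tuples of polynomials of degrees at most $2d_i$ with constant terms $p(x_i)$.

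Let $\beta:B\to\mathbb C$ be a closed point. The corresponding tuple is
$$\gamma_i(t)=\sum_k\beta(x_i[k])\,t^k.$$
By Lemma 3.1 it satisfies every polynomial relation that the $x_i$ satisfy in $R$. So $\gamma$ is a conic with $\gamma(0)=p$, and
$$a(\gamma(t))=\sum_k\beta(a[k])\,t^k\qquad\text{for all }a\in R.$$
If $a\in I$ has weight $d$, then $a(\gamma(\infty))=\beta(a[2d])=0$. Thus $\gamma(\infty)\in Z$.

We have shown that $\operatorname{Specm}B\subset\mathcal C(p,Z)$. By Proposition 4.2 and (2.6), the Krull dimension of $R/I$ is at most that of $B$. Therefore $\dim Z\le\dim\mathcal C(p,Z)$. ∎

### 4.4 Proof of Theorem 1.5

Here $R$ is not assumed to be finitely generated. Let $a\in R$ and $k\ge1$. Since the elements $x_i-p(x_i)$ span $\mathfrak m/\mathfrak m^2$, there is a polynomial $f$ such that
$$a-f(x_1,\dots,x_n)\in\mathfrak m^{k+1}.$$
The homomorphism of Lemma 3.1 maps $\mathfrak m$ into $tA[[t]]$. Hence $a[k]=f(x_1,\dots,x_n)[k]$. It follows that $A$ is generated by the elements $x_i[k]$ with $1\le i\le n$ and $k\ge1$.

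Take $I=0$ in Section 4.1. Then $B$ is generated by $2(d_1+\dots+d_n)$ homogeneous elements of positive degree. Proposition 4.2 gives the first estimate.

By Lemma 3.2,
$$\dim V_{\le k}\le\dim M_{2k}=\dim A_{\le2k}.$$
The Hilbert series of $A$ is bounded coefficientwise by $\prod_{j\ge1}(1-q^j)^{-n}$. At $q=e^{-\tau}$ this product is at most $e^{n\pi^2/6\tau}$. So
$$\dim A_{\le2k}\le e^{2k\tau+n\pi^2/6\tau}\qquad\text{for all }\tau>0.$$
Taking $\tau=k^{-1/2}$ gives the second estimate. ∎

## 5 Conics through a general point

We keep the notation of Section 4.2. Let $Y$ be an irreducible component of $X$ of dimension $r>0$, and let $\Omega$ be a volume form on $Y$ of weight $\alpha$.

### 5.1 Dominating families

We first note a standard property of $\Omega$: *if $S$ is smooth and irreducible and $f:S\to Y$ is a dominant morphism, then $f^*\Omega$ is regular.* Indeed, a resolution $\tilde Y\to Y$ is proper, so the rational map $S\dashrightarrow\tilde Y$ is defined outside a closed subset of codimension at least $2$. The form $f^*\Omega$ is regular outside that subset, and hence on all of $S$.

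Let $\mathcal C_Y\subset\mathcal C$ be the closed subvariety of conics that lie in $Y$. Write $\mathrm{ev}_t(\gamma)=\gamma(t)$.

**Lemma 5.1.** *Let $F$ be an irreducible component of $\mathcal C_Y$ such that $\mathrm{ev}_0:F\to Y$ is dominant. Then $\dim F\le2\alpha+r$.*

*Proof.* Let $F^\circ$ be the smooth locus of $F$. By generic smoothness we can choose $\gamma\in F^\circ$ such that:

- $\gamma(0)$ is a smooth point of $Y$ at which $\Omega$ does not vanish;
- the differential of $\mathrm{ev}_0$ at $\gamma$ has rank $r$.

The tangent space $T=T_\gamma F$ is a space of tuples of polynomials, so $T\subset\mathbb C[t]^n$. The differential of $\mathrm{ev}_t$ sends $\xi\in T$ to $\xi(t)$. Its rank is $r$ at $t=0$, and is at most $r$ whenever $\gamma(t)$ is a smooth point of $Y$. So the rank equals $r$ for all but finitely many $t$.

Hence $T$ spans a subspace $E\subset\mathbb C(t)^n$ of dimension $r$ over $\mathbb C(t)$. Evaluating $\Omega$ along $\gamma$ gives an isomorphism
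$$\theta:\textstyle\bigwedge^rE\to\mathbb C(t).$$

We claim that for $\xi_1,\dots,\xi_r\in T$ the function $W=\theta(\xi_1\wedge\dots\wedge\xi_r)$ is a polynomial of degree at most $2\alpha$. Consider the morphisms
$$e,\,e^\vee:F^\circ\times\mathbb C\to Y,\qquad e(\delta,t)=\delta(t),\quad e^\vee(\delta,s)=\delta^\vee(s).$$
The map $\mathrm{ev}_t$ is dominant for general $t$, so both morphisms are dominant by (4.2). Thus the pullbacks of $\Omega$ under both are regular. Regard the $\xi_i$ as tangent vectors along the first factor. Then
$$W(t)=(e^*\Omega)_{(\gamma,t)}(\xi_1,\dots,\xi_r)\qquad\text{and}\qquad W^\vee(s)=(e^{\vee*}\Omega)_{(\gamma,s)}(\xi_1,\dots,\xi_r)$$
are polynomials. For fixed $t\ne0$ we have $e(\cdot,t)=t^2\cdot e^\vee(\cdot,1/t)$. Since $\Omega$ has weight $\alpha$, this gives $W(t)=t^{2\alpha}W^\vee(1/t)$, and the claim follows.

Let $\mathcal E$ be the $\mathcal O_{\mathbb P^1}$-submodule of the constant sheaf $E$ generated by $T$. It is coherent and torsion-free, so it is a vector bundle of rank $r$. It is generated by global sections, so
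$$\mathcal E\cong\bigoplus_{i=1}^r\mathcal O(m_i)\qquad\text{with all }m_i\ge0.$$
The map $\theta$ identifies $\bigwedge^r\mathcal E$ with the subsheaf of $\mathbb C(t)$ generated by the functions $W$. By the claim, this subsheaf lies in $\mathcal O(2\alpha\cdot\infty)$. Therefore $\sum_im_i\le2\alpha$. Since $T\subset H^0(\mathbb P^1,\mathcal E)$, we obtain
$$\dim F=\dim T\le\sum_i(m_i+1)\le2\alpha+r.\qquad∎$$

### 5.2 Moving the end of a conic

**Proposition 5.2.** *For a general point $p\in Y$ we have $\dim\mathcal C(p,X)\le2\alpha$. If moreover $Z\subset X$ is a cone that does not contain $p$, then $\dim\mathcal C(p,Z)\le2\alpha-1$.*

*Proof.* A general $p\in Y$ lies on no other component of $X$. The image of a conic is irreducible, so every conic with $\gamma(0)=p$ lies in $Y$. Thus $\mathcal C(p,X)$ is the fibre of $\mathrm{ev}_0:\mathcal C_Y\to Y$ over $p$.

For general $p$ this fibre misses the components of $\mathcal C_Y$ that do not dominate $Y$. It meets each dominating component $F$ in dimension $\dim F-r$. So the first statement follows from Lemma 5.1.

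Now let the additive group $\mathbb C$ act on $\mathcal C$ by $\gamma\mapsto\gamma_c$, where
$$\gamma_c^\vee(s)=\gamma^\vee(s+c).$$
Translation does not change the coefficient of $s^{2d_i}$ in $\gamma_i^\vee$. Hence $\gamma_c(0)=\gamma(0)$, and the action preserves $\mathcal C(p,X)$. The group is connected, so it preserves each irreducible component $G$ of $\mathcal C(p,X)$.

Take any $\gamma\in G$. For $c\ne0$ we have
$$\gamma_c(\infty)=\gamma^\vee(c)=c^2\cdot\gamma(1/c).$$
Since $Z$ is closed and $\gamma(0)=p\notin Z$, we have $\gamma(1/c)\notin Z$ for large $c$. Since $Z$ is $\mathbb C^\times$-stable, also $\gamma_c(\infty)\notin Z$.

So $\mathcal C(p,Z)\cap G$ is a proper closed subset of $G$ for every $G$. This proves the second statement. ∎

## 6 Dimensions of components

### 6.1 Proof of Theorem 1.2

Every component of $X$ contains the origin. So if $\dim Y=0$, then $X=Y$ and $\alpha=0$, and there is nothing to prove.

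Assume that $\dim Y>0$, and take a general $p\in Y$. Theorem 1.4 with $Z=X$ and Proposition 5.2 give
$$\dim Y\le\dim X\le\dim\mathcal C(p,X)\le2\alpha.$$
If $Y'$ is another component, then $p\notin Y'$. The same two results with $Z=Y'$ give
$$\dim Y'\le\dim\mathcal C(p,Y')\le2\alpha-1.\qquad∎$$

### 6.2 Proof of Corollary 1.3

The images of the strong generators generate $\mathbb C[Y]$. So we can choose $r=\dim Y$ of them, say $z_1,\dots,z_r$, that are algebraically independent on $Y$. The volume form $dz_1\wedge\dots\wedge dz_r$ has weight at most $dr$, and (a) follows from Theorem 1.2.

By Theorem 1.2(b), every component $Y'\ne Y$ satisfies
$$\dim Y'\le\dim Y+w(Y)-1.$$
This gives (b), and (c) is a consequence of (b). ∎

### 6.3 Examples

**Example 6.1** (defect $0$). Suppose that the normalization of a component $Y$ has symplectic singularities [5], with the symplectic form $\sigma$ inverse to the Poisson bracket of $R$. The bracket has degree $-1$, so $\sigma$ has weight $1$. Its top exterior power is a volume form of weight $\frac12\dim Y$. Hence $w(Y)=0$, and all other components of $X_V$ have smaller dimension.

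The simple affine vertex algebra $L_{-1/2}(\mathfrak{sp}_{2n})$ has associated variety $\mathbb C^{2n}/\{\pm1\}$ [2], which is of this kind. So Theorem 1.2(a) is sharp. By Proposition 5.2, Theorem 1.4 is also sharp in this example, for $Z=X$ and general $p$.

**Example 6.2** (defect at most $1$). Let $n\ge3$, and let $Y\subset\mathfrak{sl}_n$ be the set of traceless parts of the $n\times n$ matrices of rank at most one. Give the matrix entries weight $1$. This cone has dimension $2n-1$ and infinitely many symplectic leaves. For $n\ge4$ it is the associated variety of $L_{-1}(\mathfrak{sl}_n)$ [3].

It is resolved by the total space of $\mathcal O(-1)^{\oplus n}$ over $\mathbb P^{n-1}$. That space has a nowhere vanishing top form of weight $n$, so $w(Y)\le1$. Thus, whenever $Y$ is a component of $X_V$ for some $V$ as in Theorem 1.2, we have $\dim X_V=2n-1$.

**Example 6.3** (cones that do not occur). Theorem 1.2(a) also restricts irreducible associated varieties. Let $Y$ be the affine cone over a smooth irreducible projective variety $S$, with coordinates of weight $d$. It is resolved by the total space of $\mathcal O_S(-1)$. For $m\ge1$, a non-zero section of $K_S(m)$ defines a volume form on $Y$ of weight $md$. So $Y$ can be a component of $X_V$ only if $\dim S+1\le2md$ for every such $m$.

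For instance, take $d=1$, and let $S\subset\mathbb P^{n-1}$ be a smooth hypersurface of degree $e$, with $n\ge4$. We may take $m=\max\{1,n-e\}$. If $e>(n+1)/2$, then $Y$ is not a component of $X_V$ for any $V$ as in Theorem 1.2.
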